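\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\tr}{\triangleright}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Optimal convergence of the post-Lie Magnus expansion]{Isospectral Flows and the Optimal Convergence\\ of the Post-Lie Magnus Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The post-Lie Magnus expansion solves the Lie bracket flow of a classical $R$-matrix as a formal power series. We show that it has an explicit positive radius of convergence in every Banach post-Lie algebra. For $R$-matrices on Lie algebras of matrices or Hilbert space operators, the best constant in the convergence condition is $1-e^{-2\pi}$. For the Gauss factorization and for the Toda lattice we find the optimal radii, which do not depend on the dimension.
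\end{abstract}

\maketitle

\section{Introduction}

\emph{Lie bracket flows} attached to a classical $R$-matrix can be integrated by factorizing a one-parameter subgroup \cite{STS}. The basic example is the Toda lattice, which is solved by the $QR$ factorization of a matrix exponential \cite{Symes}. Let $\g$ be a Lie algebra. A linear map $\pi_+\colon\g\to\g$ is called an \emph{$R$-matrix} if
\begin{gather}\label{mYBE}
[\pi_+x,\pi_+y]+\pi_+[x,y]=\pi_+\big([\pi_+x,y]+[x,\pi_+y]\big),\qquad x,y\in\g .
\end{gather}
The map $\pi_-:=\operatorname{id}-\pi_+$ then satisfies the same identity, and $x\tr y:=-[\pi_+x,y]$ is a post-Lie product \cite{BGN}. The flow in question is
\begin{gather}\label{flow}
\dot a(t)=a(t)\tr a(t),\qquad a(0)=a_0 .
\end{gather}
Ebrahimi-Fard, Lundervold, Mencattini and Munthe-Kaas obtained the following exponential solution.

\begin{Theorem}[{\cite[Section 5]{ELMM}}]\label{thm:formal}
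Let $\chi=\chi(ta_0)=\sum_{n>0}t^n\chi_n(a_0)$ be the BCH-recursion of {\rm\cite{EGM}}, that is, the unique series in $t\g[[t]]$ with
\begin{gather}\label{fact}
\exp(ta_0)=\exp(\pi_+\chi)\exp(\pi_-\chi).
\end{gather}
Then $\chi$ solves a post-Lie Magnus-type differential equation, and $a(t)=\exp(-\pi_+\chi)\,a_0\exp(\pi_+\chi)$ solves \eqref{flow} in $\g[[t]]$.
\end{Theorem}

To get a solution in $\g$ itself, it is assumed in \cite{ELMM} that $\chi$ converges. The later work on this series, now called the \emph{post-Lie Magnus expansion}, has been concerned with its algebraic and geometric meaning; see \cite{AEM,CEO,EMM} and the survey \cite{EMQ}. Convergence is well understood for the Magnus series of a \emph{linear} equation $\dot Y=P(t)Y$. There the condition $\int\|P\|<\pi$ in the spectral norm is sufficient and optimal, by work of Moan and Niesen \cite{MN} and Casas \cite{Casas07}. For arbitrary norms see \cite{BCOR,Lakos}. For isospectral flows the closest results are those of Casas \cite{Casas04}, who gave a convergence domain for Iserles' expansion \cite{Iserles} of the double-bracket flow, and of Casas and Iserles \cite{CI}. We know of no earlier optimal bound for these nonlinear equations.

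Our aim is to remove the convergence hypothesis from Theorem~\ref{thm:formal}, with best possible constants. Write $\varrho(a_0)$ for the radius of convergence of $\sum\|\chi_n(a_0)\|\,t^n$. We prove the following.
\begin{enumerate}
\item[(i)] In every Banach post-Lie algebra, with or without an $R$-matrix, $\varrho(a_0)$ has an explicit positive lower bound (Theorem~\ref{thm:banach}).
\item[(ii)] For every bounded $R$-matrix on a closed Lie algebra of matrices or of Hilbert space operators,
\begin{gather*}
\varrho(a_0)\ge\frac{1-e^{-2\pi}}{2K\|a_0\|},\qquad K:=\max(\|\pi_+\|,\|\pi_-\|).
\end{gather*}
The constant $1-e^{-2\pi}=0.99813\ldots$ is best possible (Theorem~\ref{thm:main}).
\item[(iii)] For the Gauss factorization, $\varrho(a_0)\ge\pi/(2\|a_0\|)$. For the Toda lattice,
\begin{gather*}
\varrho(a_0)\ge\frac{\pi}{2(\lambda_{\max}-\lambda_{\min})},
\end{gather*}
where $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme eigenvalues of $a_0$. Both bounds are attained in every dimension $n\ge2$ (Theorems~\ref{thm:gauss} and~\ref{thm:toda}).
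\end{enumerate}

Two comments put these results in context. First, \eqref{flow} has no singularity in the disc $2K|t|\,\|a_0\|<1$, and one might expect $\chi$ to converge there. By (ii) this is false, although only just. Second, (iii) does not follow from (ii). For the two $R$-matrices in (iii) the number $K$ grows like $\log n$, as does the norm of the triangular truncation \cite{KP}. The Toda lattice is the hardest case, because the estimate of \cite{MN} breaks down near two points of the critical circle.

\emph{Outline of the paper.} Section~\ref{s:alg} describes $\chi$ as a classical Magnus series along the flow. Section~\ref{s:banach} proves (i). Section~\ref{s:opt} proves (ii), and shows that its constant is not valid for abstract normed post-Lie algebras. Section~\ref{s:toda} proves (iii).

The ground field is $\mathbb R$ or $\mathbb C$. Matrices and Hilbert space operators carry the operator norm unless another norm is specified, and $|v|$ denotes the Hilbert norm of a vector.

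\section{$R$-matrices and the post-Lie Magnus expansion}\label{s:alg}

This section recalls known algebraic facts \cite{CEO,ELMM} in the form we need.

\begin{Definition}[\cite{Vallette}]
A \emph{post-Lie algebra} is a Lie algebra $(\g,[\cdot,\cdot])$ with a bilinear product $\tr$ such that each map $L_x:=x\tr\cdot$ is a derivation of $[\cdot,\cdot]$, and
\begin{gather*}
L_{\llbracket x,y\rrbracket}=L_xL_y-L_yL_x,\qquad\text{where}\quad\llbracket x,y\rrbracket:=x\tr y-y\tr x+[x,y].
\end{gather*}
If $[\cdot,\cdot]=0$, it is called a \emph{pre-Lie algebra}.
\end{Definition}

The bracket $\llbracket\cdot,\cdot\rrbracket$ defines a second Lie algebra $\bar\g$ on the same vector space. If $\tr$ comes from an $R$-matrix, then \eqref{mYBE} says that $-\pi_+$ and $\pi_-$ are Lie homomorphisms $\bar\g\to\g$.

For a Lie algebra $\mathfrak k$ and $P\in\mathfrak k[[t]]$, let $\mathcal M(P)$ be the unique $\Omega\in t\mathfrak k[[t]]$ with
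\begin{gather}\label{magnus}
\dot\Omega=\sum_{k\ge0}\frac{B_k}{k!}\ad_\Omega^k(P),
\end{gather}
where the $B_k$ are the Bernoulli numbers. The map $\mathcal M$ commutes with Lie homomorphisms. In an associative algebra, \eqref{magnus} is equivalent to $\frac{d}{dt}e^{\Omega}=Pe^{\Omega}$.

\begin{Definition}\label{def:chi}
Let $\g$ be a post-Lie algebra, and let $a(t)=\sum_{n\ge0}a_nt^n$ be the formal solution of \eqref{flow}. The \emph{post-Lie Magnus expansion} is $\chi=\chi(ta_0):=\mathcal M(a(t))$, computed in $\bar\g$.
\end{Definition}

\begin{Proposition}\label{prop:alg}
We have $a(t)=\exp(L_\chi)a_0$. If $\tr$ comes from an $R$-matrix, then $\chi$ is the series of Theorem~{\rm\ref{thm:formal}}, and $g_\pm:=\exp(\pi_\pm\chi)$ satisfy
\begin{gather}\label{gpm}
\frac{d}{dt}g_+^{-1}=-\pi_+(a(t))\,g_+^{-1},\qquad\frac{d}{dt}g_-=\pi_-(a(t))\,g_-,\qquad a(t)=g_+^{-1}a_0g_+=g_-a_0g_-^{-1}.
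\end{gather}
\end{Proposition}

\begin{proof}
Since $L$ is a representation of $\bar\g$, both $\exp(L_\chi)a_0$ and $a(t)$ solve the linear problem $\dot y=L_{a(t)}y$, $y(0)=a_0$. Hence they agree.

In the case of an $R$-matrix, applying the homomorphisms $-\pi_+$ and $\pi_-$ gives the two differential equations in \eqref{gpm}. From $L_\chi=-\ad_{\pi_+\chi}$ we get $a(t)=g_+^{-1}a_0g_+$. Therefore
\begin{gather*}
\frac{d}{dt}(g_+g_-)=g_+a(t)g_-=a_0g_+g_- .
\end{gather*}
This proves \eqref{fact}, which determines $\chi$ order by order. Finally, $g_+g_-$ commutes with $a_0$, so that $a(t)=g_-a_0g_-^{-1}$.
\end{proof}

\begin{Remark}
Suppose that $\g$ is a Banach space on which the operations are bounded. The exponential series is entire, so for $|t|<\varrho(a_0)$ the formal identities above hold for the sums. In particular, $\exp(L_{\chi(ta_0)})a_0$ is then an actual solution of \eqref{flow}. Some authors work with $-\chi(-ta_0)$, which has the same radius of convergence.
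\end{Remark}

\section{Convergence in Banach post-Lie algebras}\label{s:banach}

By Definition~\ref{def:chi}, the nonlinear flow and the logarithm can be estimated separately. We begin with the flow.

\begin{Lemma}\label{lem:flow}
If $\|x\tr y\|\le\beta\|x\|\,\|y\|$ with $\beta>0$, then $\|a_n\|\le\beta^n\|a_0\|^{n+1}$. Hence, for $0\le\beta r\|a_0\|<1$,
\begin{gather}\label{length}
\int_0^r\sum_{n\ge0}\|a_n\|s^n\,ds\le-\frac1\beta\log\big(1-\beta r\|a_0\|\big).
\end{gather}
\end{Lemma}

\begin{proof}
Use induction in $(n+1)a_{n+1}=\sum_{j=0}^na_j\tr a_{n-j}$, and sum the geometric series.
\end{proof}

For the logarithm we use the classical majorant, see \cite{BCOR,Lakos}. Put
\begin{gather*}
f(x):=\sum_{k\ge0}\frac{|B_k|}{k!}x^k=2+\frac x2-\frac x2\cot\frac x2,\qquad\delta:=\int_0^{2\pi}\frac{dx}{f(x)}=2.1737\ldots.
\end{gather*}

\begin{Lemma}\label{lem:maj}
Let $\mathfrak k$ be a normed Lie algebra with $\|[x,y]\|\le\mu\|x\|\,\|y\|$, $\mu>0$. Let $P=\sum P_nt^n$ and $\hat P(t):=\sum\|P_n\|t^n$. If $\mu\int_0^r\hat P<\delta$, then $\mathcal M(P)$ converges absolutely for $|t|\le r$.
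\end{Lemma}

\begin{proof}
Let $\phi$ solve $\phi'=f(\phi)$, $\phi(0)=0$. It has nonnegative Taylor coefficients and is real analytic on $[0,\delta)$. By Pringsheim's theorem its Taylor series converges there. The series $\omega(t):=\phi\big(\mu\int_0^t\hat P\big)$ satisfies $\dot\omega=\mu f(\omega)\hat P$. Induction in \eqref{magnus} gives $\mu\|\Omega_n\|\le\omega_n$ for the coefficients of $t^n$.
\end{proof}

\begin{Theorem}\label{thm:banach}
\begin{enumerate}
\item[$(a)$] Let $\g$ be a Banach post-Lie algebra with $\|x\tr y\|\le\beta\|x\|\,\|y\|$ and $\|\llbracket x,y\rrbracket\|\le\gamma\|x\|\,\|y\|$, where $\beta,\gamma>0$. Then
\begin{gather*}
\varrho(a_0)\ge\frac{1-e^{-\delta\beta/\gamma}}{\beta\|a_0\|}.
\end{gather*}
\item[$(b)$] Let $\g$ be a Banach Lie algebra with $\|[x,y]\|\le\mu\|x\|\,\|y\|$, $\mu>0$. Let $\pi_+$ be a bounded $R$-matrix, and $K:=\max(\|\pi_+\|,\|\pi_-\|)$. Then
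\begin{gather*}
\varrho(a_0)\ge\frac{1-e^{-\delta}}{\mu K\|a_0\|},\qquad 1-e^{-\delta}=0.886\ldots.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
For $(a)$, apply Lemma~\ref{lem:maj} in $\bar\g$ to $P=a(t)$ and use \eqref{length}. For $(b)$, take $\beta=\mu K$ in \eqref{length}, and apply Lemma~\ref{lem:maj} in $\g$ to $-\pi_+\chi=\mathcal M(-\pi_+a(t))$ and to $\pi_-\chi=\mathcal M(\pi_-a(t))$.
\end{proof}

\begin{Remark}
Majorizing the closed equation $\dot\Omega=\operatorname{dexp}^{-1}_\Omega\big({-}\pi_+(e^{\ad_\Omega}a_0)\big)$ for $\Omega=-\pi_+\chi$ directly gives only the constant $\int_0^{2\pi}e^{-x}f(x)^{-1}dx\approx0.69$ in $(b)$.
\end{Remark}

\section{Lie bracket flows and the optimal constant}\label{s:opt}

Let $\mathcal B(\mathcal H)$ be the algebra of bounded operators on a complex Hilbert space $\mathcal H$. Real matrices and real Hilbert spaces are included by complexification, which preserves the operator norm. The next lemma is Moan's angle estimate \cite{MN}. For Hilbert spaces compare \cite{Casas07}.

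\begin{Lemma}\label{lem:angle}
Let $P\colon[0,T]\to\mathcal B(\mathcal H)$ be piecewise continuous with $\ell:=\int_0^T\|P\|<\pi$. Let $Y'=PY$, $Y(0)=1$. Then
\begin{gather}\label{angle}
\Re\langle Y(T)v,v\rangle\ge\cos\ell\;|Y(T)v|\,|v|,\qquad v\in\mathcal H,
\end{gather}
and the spectrum of $Y(T)$ does not meet $(-\infty,0]$.
\end{Lemma}

\begin{proof}
For $v\ne0$ the curve $Yv/|Yv|$ moves on the unit sphere with speed at most $\|P\|$. This gives \eqref{angle}. With $c:=\max(0,-\cos\ell)<1$ and $r\ge0$ we obtain
\begin{gather*}
|(Y(T)+r)v|^2\ge(1-c)\big(|Y(T)v|^2+r^2|v|^2\big).
\end{gather*}
As $Y(T)$ is invertible, $Y(T)+r$ is bounded below. Boundary points of the spectrum are approximate eigenvalues, so $(-\infty,0]$ misses the boundary of the spectrum. This half-line is connected and unbounded, and hence misses the spectrum.
\end{proof}

We will use the following consequence of the holomorphic functional calculus.
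\begin{enumerate}
\item[$(*)$] Let $Y(t)$ be holomorphic in a disc about $0$, with $Y(0)=1$ and with spectrum disjoint from $(-\infty,0]$ for each $t$. Then the principal logarithm of $Y(t)$ is holomorphic in that disc. Hence the formal series $\log Y(t)$ converges absolutely there.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Let $\g$ be a closed real Lie subalgebra of $\mathcal B(\mathcal H)$, let $\pi_+$ be a bounded $R$-matrix on $\g$, and put $K:=\max(\|\pi_+\|,\|\pi_-\|)$. Then, for every $a_0\in\g$,
\begin{gather}\label{main}
\varrho(a_0)\ge\frac{1-e^{-2\pi}}{2K\|a_0\|}.
\end{gather}
The constant $1-e^{-2\pi}$ cannot be increased, even for projectors on a three-dimensional Lie algebra of complex $4\times4$ matrices. More precisely, for every $\lambda>0$ there is such an example with
\begin{gather*}
\|a_0\|=1,\qquad K\le\lambda+2,\qquad\varrho(a_0)=\frac{1-e^{-2\pi}}{2\lambda}.
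\end{gather*}
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:flow} applies with $\beta=2K$. Hence the series $\sum t^n\pi_\pm(a_n)$ define holomorphic $\mathcal B(\mathcal H)$-valued functions in the disc $2K|t|\,\|a_0\|<1$. Note that $\pi_\pm$ is applied only to the coefficients $a_n\in\g$, so it need not be complexified. By the linear equations \eqref{gpm}, $g_+^{-1}$ and $g_-$ are holomorphic in the same disc.

Restrict these equations to the segment from $0$ to $t$. By \eqref{length}, the number $\ell$ of Lemma~\ref{lem:angle} satisfies, in both cases,
\begin{gather*}
\ell\le-\tfrac12\log\big(1-2K|t|\,\|a_0\|\big).
\end{gather*}
The right-hand side is less than $\pi$ exactly when $2K|t|\,\|a_0\|<1-e^{-2\pi}$. By Lemma~\ref{lem:angle} and $(*)$, the series $\log g_+^{-1}=-\pi_+\chi$ and $\log g_-=\pi_-\chi$ converge absolutely for these $t$. This proves \eqref{main}.

For the example, let $\g$ be the complex span of
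\begin{gather*}
H:=\diag(1,-1,i,-i),\qquad E:=E_{12},\qquad F:=E_{34},
\end{gather*}
so that $[H,E]=2E$, $[H,F]=2iF$ and $[E,F]=0$. It is the direct sum of the subalgebras $\g_+:=\mathbb CH+\mathbb CF$ and $\g_-:=\mathbb C(E+\lambda H)$. The corresponding projectors are therefore $R$-matrices. For $X=xH+yE+zF$ they are
\begin{gather*}
\pi_+X=(x-\lambda y)H+zF,\qquad\pi_-X=y(E+\lambda H).
\end{gather*}
Since $|x|,|y|,|z|\le\|X\|$, we have $K\le\lambda+2$. Take $a_0:=E+F$, which has norm $1$, and put $u:=-\log(1-2\lambda t)$. We claim that
\begin{gather}\label{example}
\chi(ta_0)=\frac{u}{2\lambda}E+\zeta F,\qquad\zeta:=\frac{iut}{1-e^{-iu}}.
\end{gather}
The two components of the right-hand side are $-\frac u2H+\zeta F$ and $\frac u2H+\frac u{2\lambda}E$. Using
\begin{gather*}
\exp\begin{pmatrix}p&q\\0&-p\end{pmatrix}=\begin{pmatrix}e^p&q\,p^{-1}\sinh p\\0&e^{-p}\end{pmatrix}
\end{gather*}
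in each $2\times2$ block, we find
\begin{gather*}
\exp\Big({-}\frac u2H+\zeta F\Big)\exp\Big(\frac u2H+\frac u{2\lambda}E\Big)=1+\frac{1-e^{-u}}{2\lambda}E+\zeta\,\frac{1-e^{-iu}}{iu}F=1+ta_0=\exp(ta_0).
\end{gather*}
So \eqref{example} follows from the uniqueness in \eqref{fact}. The function $\zeta$ is meromorphic for $2\lambda|t|<1$, with poles at $u=2\pi,4\pi,\ldots$. The pole nearest to $0$ is $t=(1-e^{-2\pi})/(2\lambda)$. This gives the stated value of $\varrho(a_0)$, and letting $\lambda\to\infty$ shows that the constant is optimal.
\end{proof}

\begin{Remark}\quad
\begin{enumerate}
\item[a)] In the example, the first block makes the flow blow up almost as fast as Lemma~\ref{lem:flow} allows. The second block turns this growth into a resonance of the kind known from the linear theory \cite[Example~3]{MN}. Identifying $\mathbb C^4$ with $\mathbb R^8$ gives an example with real matrices.
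\item[b)] Identity \eqref{mYBE} was used only to obtain \eqref{gpm}. Let $A\colon\g\to\g$ be any bounded linear map, and consider the isospectral flow $\dot a=[A(a),a]$, which includes the double-bracket flow. Its solution is $e^\Omega a_0e^{-\Omega}$ with $\Omega=\mathcal M(A(a(t)))$. The same proof shows that $\Omega$ converges for $2\|A\|\,|t|\,\|a_0\|<1-e^{-2\pi}$. The example with $A=-\pi_+$ shows that this is optimal too.
\end{enumerate}
\end{Remark}

In Theorem~\ref{thm:main} the number $2K$ bounds the norm $\beta$ of the post-Lie product. One may therefore ask whether $\beta\|a_0\|\varrho(a_0)\ge1-e^{-2\pi}$ holds for abstract normed algebras. It fails already for pre-Lie algebras.

\begin{Proposition}\label{prop:prelie}
There is a five-dimensional normed complex pre-Lie algebra with $\|x\tr y\|\le\|x\|\,\|y\|$ which contains a unit vector $a_0$ with $\varrho(a_0)<1-e^{-2\pi}$.
\end{Proposition}

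\begin{proof}
Put $\omega:=0.99$, $\varepsilon:=0.07$, $\eta:=0.005$ and $h:=\frac{i\omega}2\diag(1,-1)$. On $\mathbb C\oplus M_2(\mathbb C)$ define
\begin{gather*}
(x,v)\tr(y,w):=\big(xy,\;x[h,w]+vw\big),\qquad
\|(x,v)\|:=\max\Big(|x|,\frac{|v_{12}|}\varepsilon,\frac{|v_{21}|}\varepsilon,\frac{|v_{11}|}\eta,\frac{|v_{22}|}\eta\Big).
\end{gather*}
The commutator of $(x,v)$ and $(y,w)$ is $(0,z)$ with $z=x[h,w]-y[h,v]+[v,w]$. The commutator of their left multiplications is left multiplication by $(0,z)$, so the product is pre-Lie. Moreover, $\kappa(x,v):=xh+v$ is a Lie homomorphism to $M_2(\mathbb C)$. The product has norm at most $1$, because $\omega+2\eta=1$ and $\varepsilon^2+\eta^2\le\eta$.

Let $v_0:=\varepsilon(E_{12}+E_{21})$, $a_0:=(1,v_0)$ and $u:=-\log(1-t)$. Differentiation shows that
\begin{gather*}
a(t)=\big(\dot u,\;e^{uh}v_0(1-tv_0)^{-1}e^{-uh}\big),
\end{gather*}
and that $g:=e^{uh}(1-tv_0)^{-1}$ solves $\dot g=\kappa(a(t))g$. Hence $g=\exp\kappa(\chi)$. For $0<t<\min(1,\varrho(a_0))$, the exponential of the traceless part of $\kappa(\chi)$ is therefore
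\begin{gather*}
\hat g=\frac{e^{uh}(1+tv_0)}{\sqrt{1-\varepsilon^2t^2}},\qquad\text{with}\quad\tfrac12\operatorname{trace}\hat g=\frac{\cos(\omega u/2)}{\sqrt{1-\varepsilon^2t^2}}.
\end{gather*}
At $u=6.25$ we have $0<\pi-\omega u/2<0.048<\varepsilon t$, so the last expression is less than $-1$. It therefore equals $-1$ at some $t_0\in(0,1-e^{-6.25})$. At $t_0$ the matrix $\hat g$ has the double eigenvalue $-1$ and is not diagonal. But the exponential of a traceless $2\times2$ matrix is either unipotent or diagonalizable. Thus $\varrho(a_0)\le t_0<1-e^{-2\pi}$.
\end{proof}

\section{Gauss factorization and the Toda lattice}\label{s:toda}

Write $x_{\rm low}$ and $x_{\rm diag}$ for the strictly lower triangular and the diagonal part of an $n\times n$ matrix $x$. We start with a standard fact.

\begin{Lemma}\label{lem:LDU}
Suppose that $\Re\langle Mv,v\rangle>0$ for all $v\in\mathbb C^n\setminus\{0\}$. Then $M=LDU$, with $L$ lower and $U$ upper unipotent and $D=\diag(d_1,\dots,d_n)$. The factors depend holomorphically on $M$, and $\Re d_k>0$ for all $k$.
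\end{Lemma}

\begin{proof}
The leading principal submatrices inherit the hypothesis, so their determinants $\Delta_k$ are nonzero. Gaussian elimination gives the factorization, with $d_k=\Delta_k/\Delta_{k-1}$ and $\Delta_0=1$. For $v=U^{-1}e_k$ we have $\langle Mv,v\rangle=d_k\langle Le_k,U^{-1}e_k\rangle=d_k$.
\end{proof}

For $0\le\theta\le1$, the map $\pi_+x:=x_{\rm low}+\theta x_{\rm diag}$ is an $R$-matrix on $\mathfrak{gl}_n(\mathbb C)$. The value $\theta=0$ gives the $LU$ flow, and $\theta=\frac12$ the Cholesky flow.

\begin{Theorem}\label{thm:gauss}
For these $R$-matrices and every $a_0\in\mathfrak{gl}_n(\mathbb C)$,
\begin{gather*}
\varrho(a_0)\ge\frac{\pi}{2\min_{z\in\mathbb C}\|a_0-z\|}.
\end{gather*}
For every $n\ge2$, equality holds for $a_0=E_{12}+E_{21}$.
\end{Theorem}

\begin{proof}
By \eqref{fact}, replacing $a_0$ by $a_0-z$ changes $\chi$ only by $-tz$. So it suffices to prove convergence for $|t|\,\|a_0\|<\pi/2$. In this disc, \eqref{angle} shows that Lemma~\ref{lem:LDU} applies to $M=e^{ta_0}$. By uniqueness of the Gauss factorization, $g_+=LD^\theta$ and $g_-=D^{1-\theta}U$, with principal powers. These matrices are holomorphic in $t$ and triangular, and their eigenvalues lie in the right half-plane. Now apply $(*)$.

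For $a_0=E_{12}+E_{21}$ the $(1,1)$ entry of $\chi$ is $\log d_1=\log\cosh t$, which has radius of convergence $\pi/2$.
\end{proof}

From now on let $\pi_+x:=x_{\rm low}-x_{\rm low}^{T}$. This is the projector onto the skew-symmetric matrices along the upper triangular ones. For a real symmetric tridiagonal $a_0$, equation \eqref{flow} is the Toda lattice.

\begin{Theorem}\label{thm:toda}
Let $a_0$ be a real symmetric tridiagonal matrix with extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$. Then
\begin{gather*}
\varrho(a_0)\ge\frac{\pi}{2(\lambda_{\max}-\lambda_{\min})}.
\end{gather*}
For every $n\ge2$, equality holds for $a_0=E_{12}+E_{21}$.
\end{Theorem}

The proof needs some preparation. After subtracting a scalar and rescaling, we may assume that $\|a_0\|\le1$, and we have to show that $\varrho(a_0)\ge\pi/4$. Conjugation by diagonal sign matrices commutes with $\pi_+$, and a zero subdiagonal entry splits the problem into a direct sum. So we may also assume that $n\ge2$ and that the subdiagonal entries of $a_0$ are positive.

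In the strip $\mathcal S:=\{|\Im t|<\pi/4\}$ the symmetric matrix $e^{2ta_0}$ satisfies the hypothesis of Lemma~\ref{lem:LDU}, by the spectral theorem. Thus $e^{2ta_0}=U^TDU$. The formal series $g_+$ is orthogonal and $g_-$ is upper triangular, so $g_-^Tg_-=e^{2ta_0}$. Hence
\begin{gather}\label{QR}
g_-=D^{1/2}U,\qquad Q:=g_+=e^{ta_0}g_-^{-1}
\end{gather}
are holomorphic in $\mathcal S$, and $Q^TQ=1$. This is a special case of the holomorphic extension of the Iwasawa decomposition \cite{KS}. The eigenvalues of $g_-$ lie in the right half-plane. By $(*)$, it remains to prove that
\begin{gather}\label{goal}
Q(t)\text{ has no eigenvalue in }(-\infty,0]\text{ for }|t|<\pi/4 .
\end{gather}

The matrix $a(t)=Q^Ta_0Q=g_-a_0g_-^{-1}$ is symmetric and upper Hessenberg, and hence tridiagonal. Its subdiagonal entries are
\begin{gather}\label{bk}
b_k(t)=b_k(0)\,d_{k+1}(t)^{1/2}d_k(t)^{-1/2},\qquad1\le k\le n-1 .
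\end{gather}
By \eqref{gpm}, $Y:=Q^T$ satisfies
\begin{gather}\label{Yeq}
\dot Y=-B(t)Y,\qquad B(t):=\sum_kb_k(t)(E_{k+1,k}-E_{k,k+1}).
\end{gather}
Fix a real number $s$ and put $c_k:=b_k(s)>0$. Let $J$ be the off-diagonal part of $a(s)$. With $\Sigma:=\diag((-1)^k)$ we have $J=\frac12(a(s)-\Sigma a(s)\Sigma)$. As $Q(s)$ is real orthogonal, it follows that $\|J\|\le1$, and in particular $c_k\le1$.

\begin{Lemma}\label{lem:b}
For $0\le\sigma<\pi/4$,
\begin{gather*}
|b_k(s+i\sigma)|\le\frac{c_k}{\cos(2c_k\sigma)},\qquad\Re b_k(s+i\sigma)>0,\qquad\left|\Im\int_0^\sigma b_k(s+iy)\,dy\right|\le\frac\pi4 .
\end{gather*}
Consequently $\|B(s+i\sigma)\|\le1/\cos2\sigma$.
\end{Lemma}

\begin{proof}
The function $t\mapsto a(s+t)$ is the solution of \eqref{flow} with initial value $a(s)$. So we may assume that $s=0$.

The first estimate uses the argument of Mandelstam and Tamm \cite{MT}. Let $\Delta_k$ be the leading principal minors of the unitary matrix $e^{2i\sigma a_0}$. Then $|\Delta_k|\le1$, and \eqref{bk} gives
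\begin{gather*}
b_k(i\sigma)^2=c_k^2\,\Delta_{k-1}\Delta_{k+1}/\Delta_k^2 .
\end{gather*}
Let $A$ be the self-adjoint operator by which $a_0$ acts on $\bigwedge^k\mathbb C^n$ as a derivation, and let $v:=e_1\wedge\dots\wedge e_k$. Then $\Delta_k=\langle e^{2i\sigma A}v,v\rangle$. Since $a_0$ is tridiagonal,
\begin{gather*}
Av=\alpha v+c_k\,e_1\wedge\dots\wedge e_{k-1}\wedge e_{k+1}
\end{gather*}
with $\alpha$ real. The curve $\sigma\mapsto e^{2i\sigma(A-\alpha)}v$ therefore moves on the unit sphere with constant speed $2c_k$. Hence $|\Delta_k|\ge\cos(2c_k\sigma)$, which proves the first estimate. It follows that $B(i\sigma)$ is dominated entrywise by $J/\cos2\sigma$, and this gives the bound on its norm.

By \eqref{bk} and $\Re d_k>0$, the function $b_k$ has positive real part in $\mathcal S$. It is real on $\mathbb R$, and $t\mapsto\tanh t$ maps $\mathcal S$ conformally onto the unit disc. Herglotz's theorem thus gives a probability measure $\nu$ on $[-1,1]$ with
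\begin{gather*}
\frac{b_k(t)}{c_k}=\int\frac{1-\tanh^2t}{1-2\xi\tanh t+\tanh^2t}\,d\nu(\xi)=\int\frac{d\nu(\xi)}{\cosh2t-\xi\sinh2t}.
\end{gather*}
At $t=iy$, the imaginary part of the last integrand is at most $|\xi|/(\cos^22y+\xi^2\sin^22y)$ in absolute value. The integral of this bound over $0\le y<\pi/4$ is $\pi/4$ for $\xi\ne0$, and $0$ for $\xi=0$.
\end{proof}

Put
\begin{gather*}
\Lambda(\sigma):=\int_0^\sigma\frac{dy}{\cos2y}=\frac12\log\cot\Big(\frac\pi4-\sigma\Big).
\end{gather*}
Since $\Lambda(\sigma)\to\infty$ as $\sigma\to\pi/4$, Lemma~\ref{lem:angle} does not give \eqref{goal} near $t=\pm i\pi/4$. There we split off the large entries of $B$ as a family of commuting $2\times2$ blocks. The next lemma selects these blocks. Its proof uses the parameters of a chain sequence \cite{Wall}.

\begin{Lemma}\label{lem:match}
There is a set $\mathcal P\subset\{1,\dots,n-1\}$ containing no two consecutive integers such that $\sum c_k^2\le\frac12$ over each maximal run of consecutive integers in $\{1,\dots,n-1\}\setminus\mathcal P$.
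\end{Lemma}

\begin{proof}
Let $u$ be a positive Perron eigenvector of $J$. Put $p_k:=c_{k-1}u_{k-1}/u_k$ and $q_k:=c_ku_{k+1}/u_k$, with $p_1=q_n=0$. Then
\begin{gather*}
p_k+q_k=\|J\|\le1,\qquad c_k^2=q_kp_{k+1}.
\end{gather*}
Call $k$ \emph{heavy} if $c_k^2>\frac12$. In that case $q_k>\frac12$ and $p_{k+1}>\frac12$, so $k+1$ is not heavy. If no index is heavy, let $\mathcal P$ consist of the even indices.

Otherwise, put all heavy indices into $\mathcal P$. Before the first and after the last heavy index, add every second index, counting from that heavy index. Between successive heavy indices $j<j'$ with $j'-j$ even, add $j+2,j+4,\dots,j'-2$. All runs created in this way consist of a single index which is not heavy.

If $j'-j$ is odd, let $m$ be the least element of $\{j+1,j+3,\dots,j'-2\}$ with $p_{m+2}\le\frac12$. It exists because $p_{j'}<\frac12$. We have $p_m>\frac12$, either because $m=j+1$ or by minimality. Hence $q_m<\frac12$, and
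\begin{gather*}
c_m^2+c_{m+1}^2=q_mp_{m+1}+q_{m+1}p_{m+2}\le\tfrac12(p_{m+1}+q_{m+1})\le\tfrac12 .
\end{gather*}
In this case let $\mathcal P$ contain $j,j+2,\dots,m-1$ and $m+2,m+4,\dots,j'$. The only run of length greater than one between $j$ and $j'$ is then $\{m,m+1\}$.
\end{proof}

The following estimate of Birman--Schwinger type takes the place of Lemma~\ref{lem:angle}. It allows the diagonal part of the equation to be very large.

\begin{Lemma}\label{lem:floquet}
Let $G,N\colon[x_0,x_1]\to M_n(\mathbb C)$ be piecewise continuous, with $G=\diag(\gamma_1,\dots,\gamma_n)$ in a fixed orthonormal basis. Let $\Lambda$ be continuous, nondecreasing and piecewise $C^1$, and let $w$ be piecewise continuous and bounded below by a positive constant. Assume the following.
\begin{enumerate}
\item[$(a)$] For each $j$, the function $\Re\gamma_j$ does not change sign, $|\Re\gamma_j|\le\Lambda'$, and $\big|\Im\int_{x_0}^{x_1}\gamma_j\big|\le\pi/2$.
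\item[$(b)$] $\|N\|\le w$, and
\begin{gather*}
I:=\iint_{x_0<x<y<x_1}e^{\Lambda(y)-\Lambda(x)}w(x)w(y)\,dx\,dy<1 .
\end{gather*}
\end{enumerate}
If $Y'=(G+N)Y$ and $Y(x_0)=1$, then $Y(x_1)$ has no eigenvalue in $(-\infty,-1]$.
\end{Lemma}

\begin{proof}
Suppose that $v'=(G+N)v$ and $v(x_1)=-rv(x_0)$ with $r\ge1$. Put $h:=Nv$. Fix $j$, and set $\Phi(x):=\int_{x_0}^x\gamma_j$ and $z:=e^{\Phi(x_1)}/r$. By $(a)$ we have $\Re z\ge0$, so $|1+z|^2\ge1+|z|^2$. Variation of constants and the boundary condition give
\begin{gather*}
v_j(y)=\frac1{1+z}\int_{x_0}^ye^{\Phi(y)-\Phi(x)}h_j(x)\,dx-\frac z{1+z}\int_y^{x_1}e^{\Phi(y)-\Phi(x)}h_j(x)\,dx .
\end{gather*}
Put $\tilde v:=w^{1/2}e^{-\Lambda/2}v$ and $\tilde h:=w^{-1/2}e^{-\Lambda/2}h$, so that $|\tilde h|\le|\tilde v|$ pointwise. The last formula becomes $\tilde v_j(y)=\int\Gamma(y,x)\tilde h_j(x)\,dx$ for a kernel $\Gamma$. For $x<y$ write $\ell:=\Lambda(y)-\Lambda(x)\ge0$ and $X:=\Re(\Phi(y)-\Phi(x))$. Then
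\begin{gather}\label{kernel}
|\Gamma(y,x)|^2+|\Gamma(x,y)|^2\le w(x)w(y)\,\frac{e^{2X-\ell}+|z|^2e^{\ell-2X}}{1+|z|^2}.
\end{gather}

We claim that the fraction is at most $e^\ell$. If $\Re\gamma_j\ge0$, then $0\le X\le\ell$, so $|2X-\ell|\le\ell$ and the claim follows. If $\Re\gamma_j\le0$, then $|z|\le e^X\le1$, because $r\ge1$. Therefore
\begin{gather*}
1+|z|^2-e^{2X}-|z|^2e^{-2X}=\big(1-e^{2X}\big)\big(1-|z|^2e^{-2X}\big)\ge0,
\end{gather*}
and the claim follows from $e^{-\ell}\le e^\ell$.

By \eqref{kernel}, the square of the Hilbert--Schmidt norm of $\Gamma$ is at most $I$. Summing over $j$ gives $\|\tilde v\|_{L^2}^2\le I\|\tilde h\|_{L^2}^2\le I\|\tilde v\|_{L^2}^2$. Since $I<1$, we conclude that $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:toda}}]
We prove \eqref{goal}. Let $t=s+i\tau$ with $|t|<\pi/4$. Since $Q(\bar t)=\overline{Q(t)}$, we may assume that $\tau\ge0$. We integrate \eqref{Yeq} first from $0$ to $s$, and then from $s$ to $s+i\tau$. By Lemma~\ref{lem:b}, $\|B\|\le1$ on the first segment and $\|B(s+i\sigma)\|\le\Lambda'(\sigma)$ on the second.

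\emph{Case $|s|\ge1/16$.} From $s^2+\tau^2<\pi^2/16$ we get $\pi/4-\tau>2s^2/\pi$. The integral of $\|B\|$ along the path is therefore at most
\begin{gather*}
|s|+\Lambda(\tau)<|s|-\log|s|+\frac12\log\frac\pi2\le\frac1{16}+\log16+\frac12\log\frac\pi2<3.07<\pi .
\end{gather*}
Here we used that $x-\log x$ decreases on $(0,1)$. Lemma~\ref{lem:angle} gives \eqref{goal}.

\emph{Case $|s|<1/16$.} The spectrum of the complex orthogonal matrix $Q$ does not contain $0$ and is invariant under inversion. So it suffices to exclude eigenvalues of $Y=Q^T$ in $(-\infty,-1]$. We parametrize the path by arc length $x\in[-|s|,\tau]$ and apply Lemma~\ref{lem:floquet}.

For $x<0$ take $G=0$, $w=1$ and $\Lambda=0$, and let $N=\pm B$ be the full coefficient. For $x=\sigma\ge0$ the coefficient is $-iB(s+i\sigma)$. Let $G$ be the sum of its terms with $k\in\mathcal P$, and let $N$ be the sum of the other terms.

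The matrices $-i(E_{k+1,k}-E_{k,k+1})$, $k\in\mathcal P$, are Hermitian and act on mutually orthogonal planes, with eigenvalues $\pm1$. Hence $G$ is diagonal in a fixed orthonormal basis, with entries $\pm b_k(s+i\sigma)$ and $0$. Condition $(a)$ follows from Lemma~\ref{lem:b}.

For $k\notin\mathcal P$ we have $c_k\le1/\sqrt2$, so $|b_k(s+i\sigma)|\le c_k/\cos(\sqrt2\sigma)$. The matrix $N$ is a direct sum over the runs of Lemma~\ref{lem:match}. A real symmetric tridiagonal matrix with zero diagonal and subdiagonal entries $c_k$ has spectrum symmetric about $0$, and hence norm at most $(\sum c_k^2)^{1/2}$. Entrywise domination therefore gives
\begin{gather*}
\|N(\sigma)\|\le w(\sigma):=\frac1{\sqrt2\,\cos(\sqrt2\sigma)}.
\end{gather*}

It remains to check that $I<1$. Substitute $\sigma=\frac\pi4(1-\xi)$ with $0<\xi\le1$. The function $1/\cos(\sqrt2\sigma)$ is convex in $\sigma^2$, since its Taylor coefficients are nonnegative. At $\sigma=\pi/4$ it equals $2.252\ldots<\frac73$. Hence it is at most $1+\frac43(1-\xi)^2$, and we obtain
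\begin{gather*}
w\le\frac{\varphi(\xi)}{3\sqrt2},\qquad\varphi(\xi):=7-8\xi+4\xi^2 .
\end{gather*}
Moreover,
\begin{gather*}
e^{\Lambda}=\sqrt{\cot(\pi\xi/4)}\le(\pi\xi/4)^{-1/2},\qquad e^{-\Lambda}=\sqrt{\tan(\pi\xi/4)}\le\xi^{1/2},\\
\int_0^\xi\varphi(y)y^{-1/2}\,dy=\xi^{1/2}\psi(\xi),\qquad\psi(\xi):=14-\tfrac{16}3\xi+\tfrac85\xi^2 .
\end{gather*}
Split $I$ according to whether both, one or none of the two variables is negative. This gives
\begin{gather*}
I\le\frac{s^2}2+|s|\Big(\frac\pi4\Big)^{1/2}\frac{\psi(1)}{3\sqrt2}+\Big(\frac\pi4\Big)^{3/2}\frac1{18}\int_0^1\xi\,\varphi(\xi)\psi(\xi)\,d\xi .
\end{gather*}
Here $\psi(1)=\frac{154}{15}$, and
\begin{gather*}
\int_0^1\xi\,\varphi(\xi)\psi(\xi)\,d\xi=49-\frac{448}9+\frac{412}{15}-\frac{512}{75}+\frac{16}{15}=\frac{4709}{225}.
\end{gather*}
Therefore $I<0.002+0.135+0.810<1$. This proves \eqref{goal}, and with it the lower bound.

Finally, let $a_0=E_{12}+E_{21}$, so that $\lambda_{\max}-\lambda_{\min}=2$. As $\pi_+\chi$ is skew-symmetric, \eqref{QR} shows that the $(1,1)$ entry of $\chi$ is $\frac12\log d_1=\frac12\log\cosh2t$. Its radius of convergence is $\pi/4$.
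\end{proof}

\begin{Remark}
The number $\lambda_{\max}-\lambda_{\min}$ is a first integral. The Toda lattice is therefore solved for all real times by restarting the post-Lie Magnus expansion with any fixed step smaller than $\pi/(2(\lambda_{\max}-\lambda_{\min}))$, whatever the number of particles.
\end{Remark}

\section{Conclusions}

The formal solution of Theorem~\ref{thm:formal} converges on an explicit disc in every Banach post-Lie algebra. For $R$-matrices on Lie algebras of Hilbert space operators the best constant is $1-e^{-2\pi}$. For the Gauss factorization and the Toda lattice the optimal radii are independent of the dimension, and they are attained already by $2\times2$ matrices.

Three questions are not settled here. First, we do not claim that the constants of Theorem~\ref{thm:banach} are optimal. For arbitrary norms the best constant is undetermined even in the linear problem \cite{Lakos}, and Proposition~\ref{prop:prelie} shows that it is not $1-e^{-2\pi}$ for pre-Lie algebras. Second, for a fixed bound $K>2$ on $\|\pi_\pm\|$, Theorem~\ref{thm:main} only places the smallest value of $\|a_0\|\varrho(a_0)$ between $(1-e^{-2\pi})/(2K)$ and $(1-e^{-2\pi})/(2K-4)$. Third, for the $QR$ flow on full matrices Theorem~\ref{thm:main} gives a radius of order $1/(\|a_0\|\log n)$, and we have not shown that this order is optimal.

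\begin{thebibliography}{99}

\bibitem{AEM} Al-Kaabi M.J.H., Ebrahimi-Fard K., Manchon D., Post-Lie Magnus expansion and BCH-recursion, \emph{SIGMA} \textbf{18} (2022), 023, arXiv:2108.11103.

\bibitem{BGN} Bai C., Guo L., Ni X., Nonabelian generalized Lax pairs, the classical Yang--Baxter equation and PostLie algebras, \emph{Comm. Math. Phys.} \textbf{297} (2010), 553--596.

\bibitem{BCOR} Blanes S., Casas F., Oteo J.A., Ros J., Magnus and Fer expansions for matrix differential equations: the convergence problem, \emph{J. Phys. A} \textbf{31} (1998), 259--268.

\bibitem{Casas04} Casas F., Numerical integration methods for the double-bracket flow, \emph{J. Comput. Appl. Math.} \textbf{166} (2004), 477--495.

\bibitem{Casas07} Casas F., Sufficient conditions for the convergence of the Magnus expansion, \emph{J. Phys. A} \textbf{40} (2007), 15001--15017, arXiv:0711.2381.

\bibitem{CI} Casas F., Iserles A., Explicit Magnus expansions for nonlinear equations, \emph{J. Phys. A} \textbf{39} (2006), 5445--5461.

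\bibitem{CEO} Curry C., Ebrahimi-Fard K., Owren B., The Magnus expansion and post-Lie algebras, \emph{Math. Comp.} \textbf{89} (2020), 2785--2799, arXiv:1808.04156.

\bibitem{EGM} Ebrahimi-Fard K., Guo L., Manchon D., Birkhoff type decompositions and the Baker--Campbell--Hausdorff recursion, \emph{Comm. Math. Phys.} \textbf{267} (2006), 821--845.

\bibitem{ELMM} Ebrahimi-Fard K., Lundervold A., Mencattini I., Munthe-Kaas H.Z., Post-Lie algebras and isospectral flows, \emph{SIGMA} \textbf{11} (2015), 093, arXiv:1505.02436.

\bibitem{EMM} Ebrahimi-Fard K., Mencattini I., Munthe-Kaas H., Post-Lie algebras and factorization theorems, \emph{J. Geom. Phys.} \textbf{119} (2017), 19--33.

\bibitem{EMQ} Ebrahimi-Fard K., Mencattini I., Quesney A., What is the Magnus expansion?, arXiv:2312.16674.

\bibitem{Iserles} Iserles A., On the discretization of double-bracket flows, \emph{Found. Comput. Math.} \textbf{2} (2002), 305--329.

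\bibitem{KS} Kr\"otz B., Stanton R.J., Holomorphic extensions of representations. I. Automorphic functions, \emph{Ann. of Math.} \textbf{159} (2004), 641--724.

\bibitem{KP} Kwapie\'n S., Pe{\l}czy\'nski A., The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} \textbf{34} (1970), 43--68.

\bibitem{Lakos} Lakos G., Convergence estimates for the Magnus expansion III. Banach--Lie algebras, arXiv:1910.03330.

\bibitem{MT} Mandelstam L., Tamm I., The uncertainty relation between energy and time in non-relativistic quantum mechanics, \emph{J. Phys. (USSR)} \textbf{9} (1945), 249--254.

\bibitem{MN} Moan P.C., Niesen J., Convergence of the Magnus series, \emph{Found. Comput. Math.} \textbf{8} (2008), 291--301, arXiv:math/0609198.

\bibitem{STS} Semenov-Tian-Shansky M.A., What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} \textbf{17} (1983), 259--272.

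\bibitem{Symes} Symes W.W., The $QR$ algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Phys. D} \textbf{4} (1982), 275--280.

\bibitem{Vallette} Vallette B., Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} \textbf{208} (2007), 699--725.

\bibitem{Wall} Wall H.S., Analytic theory of continued fractions, Van Nostrand, New York, 1948.

\end{thebibliography}

\end{document}
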